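\documentclass[11pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{dfn}{Definition}[section]
\newtheorem{rmk}{Remark}[section]

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\Fil{\mathcal{F}}
\def\ii{\mathrm{i}}
\def\CH{\mathrm{CH}}
\def\Gr{\mathrm{Gr}}
\def\prim{\mathrm{prim}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Th}{th}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\begin{center}
{\LARGE\bf Cauchy--Fantappi\`e forms and classes of toric complete intersections}\footnote{Math. classification: 14C25, 14C30, 14M25, 32A26.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Villaflor Loyola expressed by a Jacobian determinant the class of a half-dimensional complete intersection cycle in a non-degenerate intersection of a projective simplicial toric variety. We give a short topological proof of this formula. On the dense torus the cycle is the preimage of the origin of an affine space, and the determinant comes from pulling back a Cauchy--Fantappi\`e form. The only integral to be computed is the volume of a ball. The proof also corrects the scalar in the formula and gives a meaning to its monomial denominator.
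\end{abstract}

\section{Introduction}
\label{intro}
Griffiths \cite{Gri69} described the primitive cohomology of a smooth projective hypersurface by means of its Jacobian ring. Batyrev, Cox and Mavlyutov \cite{Bat93,BC94,Mav99} extended the description to toric varieties. It is natural to ask which polynomial corresponds to a given algebraic cycle. After the case of linear cycles in Fermat varieties \cite{MV18}, Villaflor Loyola answered this for complete intersection cycles, first in projective hypersurfaces \cite{Vil22} and then in toric complete intersections \cite{Vil23}. His method is to compute all the periods of the cycle, by carrying \v{C}ech cocycles along a flag of subvarieties, and to recover the class by duality. For smooth projective hypersurfaces, Favero and Kelly \cite{FK26} recently deduced the formula from a \v{C}ech computation of the Chern character of an arbitrary coherent sheaf, parallel to the formula for matrix factorizations \cite{PV12}. In the toric case we know of no proof other than that of \cite{Vil23}. Here we find the class directly, without computing its periods.

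We follow the notation of \cite{Vil23}. Let $\P_\Sigma$ be a projective simplicial toric variety of dimension $m$, with Cox ring $S(\Sigma)=\C[x_1,\ldots,x_r]$. Let
$$
X=\{f_1=\cdots=f_s=0\}\subseteq\P_\Sigma
$$
be a quasi-smooth intersection of ample Cartier divisors of degrees $\beta_1,\ldots,\beta_s$. Suppose that $n:=\dim X=m-s$ is even, and put
$$
c:=\frac{m+s}{2}.
$$
As in \cite[Definition 4.1]{Mav99}, the intersection is \textit{non-degenerate} if any $k$ of the $f_j$ cut every torus orbit in a smooth subscheme of codimension $k$ (possibly empty).

The Cayley trick replaces $X$ by the ample hypersurface $Y=\{F=0\}$ of the $(2c-1)$-dimensional toric variety $\P_{\widetilde\Sigma}:=\P(\mathcal{O}(\beta_1)\oplus\cdots\oplus\mathcal{O}(\beta_s))$, where
$$
F:=x_{r+1}f_1+\cdots+x_{r+s}f_s\in S(\widetilde\Sigma)=\C[x_1,\ldots,x_{r+s}].
$$
The variable $x_i$ corresponds to an invariant divisor $D_i$ and to a primitive ray generator $\rho_i\in\Z^{2c-1}$. Write $\beta:=\deg F=\sum_ib_iD_i$ and $\beta_0:=\sum_iD_i$, and set
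$$
R(F):=S(\widetilde\Sigma)\Big/\Big\langle\frac{\partial F}{\partial x_1},\ldots,\frac{\partial F}{\partial x_{r+s}}\Big\rangle,\qquad
J_0(F):=\Big\langle x_1\frac{\partial F}{\partial x_1},\ldots,x_{r+s}\frac{\partial F}{\partial x_{r+s}}\Big\rangle.
$$
Taking residues (see \S\ref{sec2}) gives an isomorphism
$$
R(F)^{c\beta-\beta_0}\xrightarrow{\sim}H^{\frac n2,\frac n2}(X)_\prim,\qquad P\mapsto\omega_P.
$$

Let $Z=\{g_1=\cdots=g_c=0\}\subseteq\P_\Sigma$ have pure dimension $\frac n2$, where the degrees $\alpha_i:=\deg g_i$ are Cartier. It may be singular or non-reduced, and $[Z]$ counts its components with their multiplicities. Suppose that $Z$ lies in $X$, with
$$
F=g_1h_1+\cdots+g_ch_c,\qquad h_i\in S(\widetilde\Sigma)^{\beta-\alpha_i}.
$$
Choose $I=(i_1,\ldots,i_{2c-1})$ such that the matrix $\rho_I:=(\rho_{i_1}|\cdots|\rho_{i_{2c-1}})$ is invertible. For $\ell\notin I$ write $\rho_\ell=\sum_{i\in I}a_{i,\ell}\rho_i$ and $k_\ell:=b_\ell-\sum_{i\in I}a_{i,\ell}b_i$. We call $(\ell,I)$ \textit{admissible} if $k_\ell\neq0$, and we put
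$$
\Delta_{\ell,I}:=\det\frac{\partial(g_1,h_1,\ldots,g_c,h_c)}{\partial(x_\ell,x_{i_1},\ldots,x_{i_{2c-1}})},\qquad
\widehat{x_{\ell,I}}:=\prod_{i\notin\{\ell\}\cup I}x_i.
$$

\begin{thm}
\label{mainthm}
Let $X$ be non-degenerate. There is a unique $\alpha\in\CH^{\frac n2}(\P_\Sigma)_\Q$ with $\alpha\cdot\beta_1\cdots\beta_s=\alpha_1\cdots\alpha_c$, and
$$
[Z]=[\alpha]|_X+\omega_{P_Z},
$$
where for every admissible pair $(\ell,I)$
\begin{equation}
\label{eqmain}
P_Z=\frac{(-1)^c\,(c-1)!\;\Delta_{\ell,I}}{k_\ell\,\det(\rho_I)\;\widehat{x_{\ell,I}}}.
\end{equation}
Precisely, $P_Z$ is the unique element of $R(F)^{c\beta-\beta_0}$ for which the two sides of \eqref{eqmain}, multiplied by $x_1\cdots x_{r+s}$, are congruent modulo $J_0(F)$. In particular, whenever the right-hand side is a polynomial, it represents $P_Z$.
\end{thm}

This is \cite[Theorem 1.1]{Vil23}, without the assumption that the $\alpha_i$ are ample. We have amended its wording at three points, because the printed statement, read literally, fails at each of them (Remarks \ref{rmkscalar}--\ref{rmknondeg}).
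\begin{itemize}
\item[(i)] The printed scalar has $sgn(I)/\det(\rho_I)^2$ in place of our $(-1)^c/\det(\rho_I)$. With that scalar the answer depends on $(\ell,I)$, already in projective space.
\item[(ii)] The monomial $\widehat{x_{\ell,I}}$ need not divide $\Delta_{\ell,I}$, so the quotient needs a definition. Ours matches its use in \cite[Theorem 1.2]{Vil23}, where only $x_1\cdots x_{r+s}P_Z$ modulo $J_0(F)$ appears.
\item[(iii)] The definition of non-degeneracy in \cite{Vil23} mentions only the full intersection $X$. The proof there uses that $Y$ is non-degenerate, which is equivalent to our hypothesis by \cite[Lemma 4.3]{Mav99}.
\end{itemize}

Theorem \ref{mainthm} is the translation into the Jacobian ring of a topological identity which needs only quasi-smoothness. Let $T$ be the dense torus of $\P_{\widetilde\Sigma}$ and $\theta$ its invariant top form. Denote by
$$
A_{\ell,I}:=\frac{(-1)^c(c-1)!}{k_\ell\det(\rho_I)}\;x_\ell x_{i_1}\cdots x_{i_{2c-1}}\Delta_{\ell,I}\in S(\widetilde\Sigma)^{c\beta}
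$$
the right-hand side of \eqref{eqmain} multiplied by $x_1\cdots x_{r+s}$.

\begin{thm}
\label{thm2}
Let $X$ be quasi-smooth and $c\ge2$. There is a unique class $\nu\in H^{2c-1}(\P_{\widetilde\Sigma}\setminus Y)$ with residue $[Z]-[\alpha]|_X$, and for every admissible pair $(\ell,I)$
$$
\nu|_{T\setminus Y}\equiv\frac{1}{(2\pi\ii)^c}\left[\frac{A_{\ell,I}\,\theta}{F^c}\right]\pmod{\C\cdot[\theta]}.
$$
\end{thm}

The idea is that $g=(g_1,\ldots,g_c)$ has no zero where $F\neq0$. On the torus, $\nu$ is then the pull-back by $g$ of the generator of $H^{2c-1}(\C^c\setminus\{0\})$, up to a multiple of $[\theta]$. The identity $F=\sum g_ih_i$ is exactly what one needs to write this pull-back as a holomorphic form. This last device is Leray's \cite{Ler59}, and Lemma \ref{lemmaCF} is a weighted version of his Cauchy--Fantappi\`e formula. Detecting primitive classes on the torus is an idea of Batyrev and Cox \cite[\S11]{BC94}. Our contribution is to combine the two.

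Besides standard topology, we use only the descriptions of cohomology by Jacobian rings recalled in \S\ref{sec2}, which involve no cycles. No result of \cite{Vil23} is used. In particular we need neither the toric Macaulay and Carlson--Griffiths theorems, nor the forms attached to collections of divisor classes, nor the cup product formula, nor toric residues, and $Z$ is never deformed.

Here is the plan. In \S\ref{sec2} we recall the residue map and the Jacobian rings. In \S\ref{sec3} we write $[Z]$ as the pull-back of a Thom class and split off its ambient part. In \S\ref{sec4} we introduce the Cauchy--Fantappi\`e forms. In \S\ref{sec5} we prove both theorems and justify (i)--(iii).

\bigskip

\noindent\textbf{Conventions and notations.}
\begin{itemize}
\item Cohomology has complex coefficients, and $\Fil$ is the Hodge filtration. Cycle classes are the rational topological ones. The powers of $2\pi\ii$, which \cite{Vil23} places in the trace maps, are placed here in the definition of $\omega_P$.
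\item The coboundary $\partial$ of a pair is the transpose of the boundary of chains.
\item For $s=1$ we have $\P_{\widetilde\Sigma}=\P_\Sigma$, and the variable $x_{r+1}$ is set equal to $1$.
\item The coordinates on $T$ are $t_a=\prod_ix_i^{(\rho_i)_a}$, for $1\le a\le 2c-1$. We put
$$
\theta:=\frac{dt_1}{t_1}\wedge\cdots\wedge\frac{dt_{2c-1}}{t_{2c-1}},\qquad
\Omega:=x_1\cdots x_{r+s}\,\theta=\sum_{|J|=2c-1}\det(\rho_J)\Big(\prod_{i\notin J}x_i\Big)dx_J.
$$
\item $\sigma\in H^{2c-1}(\C^c\setminus\{0\})$ is the class with integral $1$ over the unit sphere. Thus $\tau:=\partial\sigma\in H^{2c}(\C^c,\C^c\setminus\{0\})$ is the orientation class.
\end{itemize}

\section{Residues and Jacobian rings}
\label{sec2}
This section collects the known results that we use. Both $X$ and $\P_\Sigma$ are compact rational homology manifolds, so duality gives the Thom isomorphism
$$
\Th:H^n(X)\simeq H_n(X)\simeq H^{2c}(\P_\Sigma,\P_\Sigma\setminus X).
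$$
Its composite with the map to $H^{2c}(\P_\Sigma)$ is the Gysin map $i_!$, and $H^n(X)_\prim:=\ker i_!$. Since $\P_\Sigma$ has no odd cohomology, $\Th^{-1}\circ\,\partial$ identifies $H^{2c-1}(\P_\Sigma\setminus X)$ with $H^n(X)_\prim$.

The projection $\pr:\P_{\widetilde\Sigma}\to\P_\Sigma$ forgets $x_{r+1},\ldots,x_{r+s}$. It makes $\P_{\widetilde\Sigma}\setminus Y$ a $\C^{s-1}$-bundle over $\P_\Sigma\setminus X$. We obtain the \textit{residue isomorphism}
$$
\res:=\Th^{-1}\circ\,\partial\circ(\pr^*)^{-1}:H^{2c-1}(\P_{\widetilde\Sigma}\setminus Y)\xrightarrow{\sim}H^n(X)_\prim,
$$
which maps $\Fil^{p+s}$ onto $\Fil^p$ \cite[\S3]{Mav99}. For $s=1$ it is $2\pi\ii$ times the Poincar\'e residue.

\begin{thm}[Batyrev--Cox, Mavlyutov]
\label{thmBCM}
Let $X$ be quasi-smooth. The map $P\mapsto[P\Omega/F^c]$ induces an isomorphism
$$
R(F)^{c\beta-\beta_0}\simeq\Gr_\Fil^cH^{2c-1}(\P_{\widetilde\Sigma}\setminus Y).
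$$
Consequently $R(F)^{c\beta-\beta_0}\simeq H^{\frac n2,\frac n2}(X)_\prim$, by
$$
P\mapsto\omega_P:=\frac{1}{(2\pi\ii)^c}\res\left(\frac{P\Omega}{F^c}\right)^{\frac n2,\frac n2}.
$$
\end{thm}

\begin{proof}
This is \cite[Theorem 10.6]{BC94}, together with \cite[Theorem 3.6]{Mav99} for $p=c$.
\end{proof}

\begin{thm}[Batyrev, Batyrev--Cox]
\label{thmB}
Let $X$ be non-degenerate.
\begin{itemize}
\item[(a)] Let $c\ge2$ and $A\in S(\widetilde\Sigma)^{c\beta}$. The class $[A\theta/F^c]\in H^{2c-1}(T\setminus Y)$ lies in $\Fil^c$, and it lies in $\Fil^{c+1}$ if and only if $A\in J_0(F)$.
\item[(b)] Multiplication by $x_1\cdots x_{r+s}$ is an injection
$$
R(F)^{c\beta-\beta_0}\hookrightarrow\big(S(\widetilde\Sigma)/J_0(F)\big)^{c\beta}.
$$
\end{itemize}
\end{thm}

\begin{proof}
The hypersurface $Y$ is non-degenerate by \cite[Lemma 4.3]{Mav99}. Part (a) is the analogue for tori of Griffiths' theorem on the order of the pole \cite[\S\S6--8]{Bat93}. It is put in homogeneous coordinates in \cite[\S11]{BC94}. There it is phrased for the primitive cohomology of $Y\cap T$. Up to a Tate twist this is the quotient of $H^{2c-1}(T\setminus Y)$ by classes of type $(2c-1,2c-1)$, and these do not affect $\Gr_\Fil^c$ when $c\ge2$.

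For (b), put $R_1(F):=S(\widetilde\Sigma)/(J_0(F):x_1\cdots x_{r+s})$. The claim is that the surjection $R(F)\to R_1(F)$ is injective in degree $c\beta-\beta_0$. In that degree both sides have the dimension of $H^{\frac n2,\frac n2}(X)_\prim$, by Theorem \ref{thmBCM} and by \cite[Theorem 11.8]{BC94}, \cite[Theorem 4.6]{Mav99}.
\end{proof}

\section{Thom classes}
\label{sec3}
We now express $[Z]$ through its equations. The tuple $g=(g_1,\ldots,g_c)$ is a section of the vector bundle $G:=\bigoplus_i\mathcal{O}(\alpha_i)$. It is a regular section, because $\P_\Sigma$ is Cohen--Macaulay and $Z$ has codimension $c$. For a regular section, the pull-back of the Thom class is dual to the fundamental cycle of the zero scheme \cite[\S19.2]{Ful98}. If $\tau_G$ denotes the Thom class of $G$, we therefore have
\begin{equation}
\label{eqthom}
\Th([Z])=g^*\tau_G\in H^{2c}(\P_\Sigma,\P_\Sigma\setminus X).
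\end{equation}
The same applies to the section $f=(f_1,\ldots,f_s)$ of $\mathcal{E}:=\bigoplus_j\mathcal{O}(\beta_j)$. Thus for $\gamma\in H^n(\P_\Sigma)$
\begin{equation}
\label{eqthomX}
\Th(\gamma|_X)=\gamma\cup f^*\tau_{\mathcal{E}}.
\end{equation}

\begin{lemma}
\label{lemmaalpha}
There is a unique $\alpha\in\CH^{\frac n2}(\P_\Sigma)_\Q$ with $\alpha\cdot\beta_1\cdots\beta_s=\alpha_1\cdots\alpha_c$. The class $[Z]-[\alpha]|_X$ belongs to $H^{\frac n2,\frac n2}(X)_\prim$.
\end{lemma}

\begin{proof}
We have $\beta=c_1(\mathcal{O}_{\P(\mathcal{E})}(1))$ by \cite[Lemma 2.1]{Mav99}. The projective bundle formula reads $H^*(\P_{\widetilde\Sigma})=H^*(\P_\Sigma)[\beta]/\langle\prod_j(\beta-\beta_j)\rangle$, so
$$
H^*(\P_{\widetilde\Sigma})/\langle\beta\rangle=H^*(\P_\Sigma)/\langle\beta_1\cdots\beta_s\rangle.
$$
The left-hand side vanishes in degree $2c>\dim\P_{\widetilde\Sigma}$, by Hard Lefschetz \cite[Theorem 12.5.8]{CLS11}. Hence multiplication by $\beta_1\cdots\beta_s$ maps $H^n(\P_\Sigma)$ onto $H^{2c}(\P_\Sigma)$. As $n+2c=2m$, these spaces have the same dimension, and the map is bijective. It is defined over $\Q$, and $\CH^*(\P_\Sigma)_\Q=H^{2*}(\P_\Sigma,\Q)$ \cite[Theorem 12.5.3]{CLS11}. This proves the first assertion.

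Forgetting supports in \eqref{eqthom} and \eqref{eqthomX} gives top Chern classes. So $i_![Z]=\alpha_1\cdots\alpha_c$ and $i_!([\alpha]|_X)=\alpha\cdot\beta_1\cdots\beta_s$, and the difference is primitive. It has type $(\frac n2,\frac n2)$ because it is algebraic.
\end{proof}

\section{Cauchy--Fantappi\`e forms}
\label{sec4}
Next we represent $\sigma$ by a holomorphic form, at the price of doubling the number of variables.

\begin{dfn}
On $\C^{2c}$, with coordinates $(u_1,v_1,\ldots,u_c,v_c)$, put
$$
q:=\sum_{i=1}^cu_iv_i,\qquad\mu:=du_1\wedge dv_1\wedge\cdots\wedge du_c\wedge dv_c,\qquad W:=\{q\neq0\}.
$$
For $\lambda\in\C^c$ define a vector field on $\C^{2c}$ and, by contraction, a form on $W$:
$$
E_\lambda:=\sum_{i=1}^c\Big(\lambda_iu_i\frac{\partial}{\partial u_i}+(1-\lambda_i)v_i\frac{\partial}{\partial v_i}\Big),\qquad
\kappa_\lambda:=\frac{(c-1)!}{(-2\pi\ii)^c}\cdot\frac{\iota_{E_\lambda}\mu}{q^c}.
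$$
For $\lambda=0$ this is Leray's kernel.
\end{dfn}

\begin{lemma}
\label{lemmaCF}
Let $c\ge2$, and let $u:W\to\C^c\setminus\{0\}$ be the projection. For every $\lambda$ the form $\kappa_\lambda$ is closed, and $[\kappa_\lambda]=u^*\sigma$.
\end{lemma}

\begin{proof}
We have $E_\lambda q=q$ and $d\iota_{E_\lambda}\mu=c\mu$. Contracting $dq\wedge\mu=0$ with $E_\lambda$ gives $dq\wedge\iota_{E_\lambda}\mu=q\mu$. Hence $d\kappa_\lambda=0$.

The map $(q,u):W\to\C^\times\times(\C^c\setminus\{0\})$ is a bundle of affine spaces, so $W$ has the homotopy type of $S^1\times S^{2c-1}$. As $c\ge2$, the group $H_{2c-1}(W)$ is generated by the boundary of the ball $B:=\{v=\bar u,\ |u|\le1\}\subseteq\C^{2c}$, which we orient by $u$. The class $u^*\sigma$ has integral $1$ over $\partial B$. On $\partial B$ we have $q=1$, so Stokes' theorem gives
$$
\int_{\partial B}\frac{\iota_{E_\lambda}\mu}{q^c}=\int_{\partial B}\iota_{E_\lambda}\mu=c\int_B\mu=c\,(-2\ii)^c\,\frac{\pi^c}{c!}=\frac{(-2\pi\ii)^c}{(c-1)!}.
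$$
Thus $\kappa_\lambda$ also has integral $1$ over $\partial B$.
\end{proof}

\section{Proof of the main theorems}
\label{sec5}

\begin{proof}[Proof of Theorem \ref{thm2}]
The class $\nu$ exists and is unique by Lemma \ref{lemmaalpha}, since $\res$ is an isomorphism. To turn the $g_i$ and $h_i$ into functions we pass to the slice
$$
T_I:=\{x\in(\C^\times)^{r+s}:x_j=1\text{ for }j\notin I\},\qquad V:=T_I\setminus\{F=0\}.
$$
The quotient map $\phi:T_I\to T$ is the homomorphism with matrix $\rho_I$. So it is a finite covering, $\phi^*:H^*(T\setminus Y)\to H^*(V)$ is injective, and $H^{2c-1}(T_I)$ is spanned by
\begin{equation}
\label{eqtheta}
\phi^*\theta=\det(\rho_I)\,\frac{dx_{i_1}}{x_{i_1}}\wedge\cdots\wedge\frac{dx_{i_{2c-1}}}{x_{i_{2c-1}}}.
\end{equation}
Since $F=\sum g_ih_i$, the map $g$ sends $V$ to $\C^c\setminus\{0\}$. We compare both sides of the theorem with $g^*\sigma\in H^{2c-1}(V)$.

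\medskip\noindent\textit{The left-hand side.} Consider the map of pairs $p:=\pr\circ\,\phi:(T_I,V)\to(\P_\Sigma,\P_\Sigma\setminus X)$. Homogeneous coordinates trivialize $p^*G$, and its section becomes the tuple of polynomials $g$. By the naturality of $\partial$, \eqref{eqthom} and \eqref{eqthomX},
$$
\partial(\phi^*\nu)=p^*\Th\big([Z]-[\alpha]|_X\big)=g^*\tau-p^*[\alpha]\cup p^*f^*\tau_{\mathcal{E}}\quad\text{in }H^{2c}(T_I,V).
$$
The last term is zero. If $n>0$, then $\alpha$ is a combination of invariant subvarieties of positive codimension. These miss the dense torus, so $p^*[\alpha]=0$. If $n=0$, then $s=c\ge2$ and $p^*f^*\tau_{\mathcal{E}}=\partial(f^*\sigma)$. On $V$, the linear homotopy from $f$ to $(F/x_{r+1},0,\ldots,0)$ avoids the origin, because its values $w$ satisfy $\sum_jx_{r+j}w_j=F$. The second map factors through $\C^\times$, so $f^*\sigma=0$.

Hence $\partial(\phi^*\nu)=g^*\tau=\partial(g^*\sigma)$. The kernel of $\partial$ is the image of $H^{2c-1}(T_I)$, so
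\begin{equation}
\label{eqleft}
\phi^*\nu\equiv g^*\sigma\pmod{\C\cdot[\phi^*\theta]}.
\end{equation}

\medskip\noindent\textit{The right-hand side.} Let $e:=(g_1,h_1,\ldots,g_c,h_c):\C^{r+s}\to\C^{2c}$. Then $q\circ e=F$ and $u\circ e=g$, so Lemma \ref{lemmaCF} gives $g^*\sigma=[e^*\kappa_\lambda]$ on $V$, for any $\lambda$. To choose $\lambda$, consider the vector field
$$
E:=\frac{1}{k_\ell}\Big(x_\ell\frac{\partial}{\partial x_\ell}-\sum_{i\in I}a_{i,\ell}\,x_i\frac{\partial}{\partial x_i}\Big).
$$
It multiplies a monomial $\prod_ix_i^{d_i}$ by $(d_\ell-\sum_{i\in I}a_{i,\ell}d_i)/k_\ell$. Because $\rho_\ell=\sum_{i\in I}a_{i,\ell}\rho_i$, this number depends only on the degree of the monomial. It is additive in the degree, and equals $1$ in degree $\beta$. Let $\lambda_i$ be its value in degree $\alpha_i$. Then $Eg_i=\lambda_ig_i$ and $Eh_i=(1-\lambda_i)h_i$. In other words $e$ carries $E$ to $E_\lambda$, and so $e^*\iota_{E_\lambda}\mu=\iota_Ee^*\mu$. The value of this form on the coordinate frame of $T_I$ is
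$$
(e^*\mu)\Big(E,\frac{\partial}{\partial x_{i_1}},\ldots,\frac{\partial}{\partial x_{i_{2c-1}}}\Big)=\frac{x_\ell\,\Delta_{\ell,I}}{k_\ell}.
$$
With \eqref{eqtheta} this gives an equality of forms on $V$,
\begin{equation}
\label{eqright}
e^*\kappa_\lambda=\frac{1}{(2\pi\ii)^c}\,\phi^*\Big(\frac{A_{\ell,I}\,\theta}{F^c}\Big).
\end{equation}
The theorem follows from \eqref{eqleft}, \eqref{eqright} and the injectivity of $\phi^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
By Lemma \ref{lemmaalpha} and Theorem \ref{thmBCM}, there is a unique $P_Z\in R(F)^{c\beta-\beta_0}$ with $[Z]-[\alpha]|_X=\omega_{P_Z}$. Suppose that $c\ge2$. The definition of $\omega_{P_Z}$ says that
$$
\left[\frac{P_Z\Omega}{F^c}\right]-(2\pi\ii)^c\,\nu\in\Fil^{c+1}H^{2c-1}(\P_{\widetilde\Sigma}\setminus Y).
$$
Restriction to $T\setminus Y$ preserves $\Fil$, and $[\theta]\in\Fil^{2c-1}\subseteq\Fil^{c+1}$. So Theorem \ref{thm2} gives
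$$
\left[\frac{(x_1\cdots x_{r+s}P_Z-A_{\ell,I})\,\theta}{F^c}\right]\in\Fil^{c+1}H^{2c-1}(T\setminus Y).
$$
By Theorem \ref{thmB}(a), $x_1\cdots x_{r+s}P_Z\equiv A_{\ell,I}\pmod{J_0(F)}$.

If $c=1$, then $\P_\Sigma=\P^1$, $F=g_1h_1$ and $\alpha=\lambda_1=\deg g_1/\deg F$. The right-hand side of \eqref{eqmain} is a polynomial $Q$. The identity \eqref{eqright}, whose proof did not use $c\ge2$, reads $Q\Omega/F=dg_1/g_1-\alpha\,dF/F$. The Poincar\'e residue of this form is $[Z]-[\alpha]|_X$, so $P_Z=Q$.

In both cases the congruence determines $P_Z$, by Theorem \ref{thmB}(b).
\end{proof}

The following remarks justify points (i)--(iii) of the introduction.

\begin{rmk}
\label{rmkscalar}
Let $X\subseteq\P^{n+1}$ be a hypersurface of degree $d$, and let $I$ be the complement of $\ell$ in increasing order. Then $k_\ell=d$, $\widehat{x_{\ell,I}}=1$ and $\Delta_{\ell,I}=(-1)^{\ell-1}\det\mathrm{Jac}(e)$. Orient the lattice so that $\det(\rho_I)=(-1)^{\ell-1}$, which gives the usual form $\Omega$. For every $\ell$, formula \eqref{eqmain} becomes
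$$
P_Z=\frac{(-1)^c(c-1)!}{d}\det\mathrm{Jac}(e).
$$
With the scalar $sgn(I)/\det(\rho_I)^2=1$ the sign would alternate with $\ell$. That is impossible when $P_Z\neq0$, for instance for a line in a cubic surface. Note also that every smooth hypersurface is non-degenerate in general coordinates. So we recover the formula of \cite{Vil22}, up to the normalization of $\omega_P$.
\end{rmk}

\begin{rmk}
\label{rmkdivision}
Let $X\subseteq\P^4$ be an intersection of two quadrics, so that $c=3$ and $\P_{\widetilde\Sigma}=\P^4\times\P^1$. The pair $\ell=1$, $I=(2,\ldots,6)$ is admissible, with $k_\ell=2$ and $\widehat{x_{\ell,I}}=x_7$. Take general linear forms $g_i,l_i,l_i'$, and put
$$
f_1=\sum_{i=1}^3g_il_i,\qquad f_2=\sum_{i=1}^3g_il_i',\qquad h_i=x_6l_i+x_7l_i'.
$$
Then $X$ is a non-degenerate quartic del Pezzo surface and $Z$ is a line. Write $l_3=L+\epsilon_1l_1+\epsilon_2l_2$, with $\epsilon_1,\epsilon_2\in\C$ and $L\neq0$ in the span of $g_1,g_2,g_3$. Elementary operations on the Jacobian matrix show that $\Delta_{\ell,I}|_{x_7=0}$ is a non-zero constant times $x_6^2L$. So $\widehat{x_{\ell,I}}$ does not divide $\Delta_{\ell,I}$.
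\end{rmk}

\begin{rmk}
\label{rmknondeg}
Keep $\P^4$ and $(\ell,I)$ as above. Let $f_1=g_1l_1+g_2l_2$ have rank $4$, and let $f_2$ be a general quadric. Then $X$ is smooth, and in general coordinates it is transversal to every torus orbit, although $\{f_1=0\}$ is singular. Take $g_3=f_2$ and $(h_1,h_2,h_3)=(x_6l_1,x_6l_2,x_7)$. As $h_3$ does not involve $x_1,\ldots,x_6$, we get $\Delta_{\ell,I}=0$. The formula would then say that $[Z]$ is half the hyperplane class, whence $Z^2=1$. But $Z$ is a conic, and $Z^2=0$ by adjunction. So transversality of $X$ alone is not enough for Theorem \ref{mainthm}, while Theorem \ref{thm2} still applies.
\end{rmk}

\end{document}
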